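# Second-Order Asymptotics of Gaussian Wyner-Ziv Coding Using Hybrid Digital Analog Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact second-order rate for compressing a Gaussian source when Gaussian side information is available only at the receiver. The result covers every correlation, distortion level and excess distortion probability. At first order, hiding the side information from the transmitter is known to cost nothing. We show that it costs a positive multiple of $\sqrt n$ nats at blocklength $n$, and that it can multiply the dispersion by a factor approaching three. The optimum is attained by a hybrid code that decodes one codeword and then forms an analog estimate. For the converse, we evaluate an arbitrary code with better side information than it was designed for, and deduce that every good code must behave like the hybrid code. We then apply the results to a Gaussian channel with interference known at the transmitter.

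## I. Introduction and Problem Statement

A transmitter observes $n$ samples $v$ of an i.i.d. $\mathcal N(0,1)$ source and sends one of $M$ indices to a receiver. The receiver also observes side information $v'$. The sample pairs are i.i.d. and jointly Gaussian, with unit variances and correlation $\rho\in(0,1)$. Put $\sigma^2=1-\rho^2$ and fix a distortion $D=\beta\sigma^2$ with $0<\beta<1$. Every nontrivial scalar Gaussian instance reduces to this one by scaling.

The receiver succeeds if its estimate satisfies $|v-\hat v|^2\le nD$. Let $M^*(n,\epsilon)$ be the smallest $M$ for which some code succeeds with probability at least $1-\epsilon$. The Wyner-Ziv theorem [2], [3] says that the limiting rate is
$$R=\tfrac12\log(1/\beta),$$
whether or not the transmitter knows $v'$.

This paper finds the next term, of order $\sqrt n$, in $\log M^*(n,\epsilon)$. That term is known when both terminals have $v'$ [4], [5]. For the dual problem of dirty paper coding, Scarlett [6] proved that there is no second-order loss. For Wyner-Ziv coding, second-order achievability bounds were given in [7]–[10], but a matching converse has been missing. This is an instance of a recognized difficulty with problems that involve auxiliary random variables [11].

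Strong converses for Wyner-Ziv coding appear in [12], [13], and bounds on the Gaussian error exponent in [14], [15]. Reverse hypercontractivity gives converses of order $\sqrt n$ for related problems, without sharp constants [16]. Tan [17] recently settled the second-order problem for the Gaussian broadcast channel using Gaussian functional inequalities. For the present problem, we know of no earlier second-order lower bound better than the one obtained by revealing $v'$ to the transmitter.

Our code resembles the hybrid digital analog (HDA) scheme of Wilson, Narayanan and Caire [1], which we use in Section V; see also [18], [19]. There the source enters an auxiliary codeword linearly, and one codebook acts as both quantizer and channel code. The receiver decodes the codeword and combines it with its analog observations, so the estimate keeps improving when the observations are better than planned.

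For achievability, we let the transmitter divide its $\sqrt n$ margin between the decoding step and the estimation step according to the energy of the source. This is a Gaussian version of the adaptation introduced for finite alphabets by Li and Li [10]. The main new part is the converse. We introduce a mismatch in the side information, and use it to find the HDA estimator inside an arbitrary code.

Section II states the result and gives the coding scheme. Section III analyzes arbitrary codes under mismatch, and Section IV completes the converse. Section V treats a noisy channel with interference.

Throughout, logarithms are natural and $Q$ is the Gaussian tail function. We write $\phi(x;m,s^2)$ for the $\mathcal N(m,s^2I_n)$ density, and
$$a(x)=\frac{|x|^2-n}{2\sqrt n},\qquad x\in\mathbb R^n .$$
Define $z=(v-\rho v')/\sigma$ and $t=(\rho v-v')/\sigma$. Both are standard Gaussian vectors, with $z$ independent of $v'$ and $t$ independent of $v$. They satisfy
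$$v'=\rho v-\sigma t,\qquad z=\sigma v+\rho t,\qquad a(z)=\sigma^2a(v)+\rho^2a(t)+\rho\sigma\,\frac{v\cdot t}{\sqrt n}. \tag{1}$$

## II. Transmission over a noiseless link with side information at the receiver

### A. Side information at both terminals

If the transmitter knows $v'$, it simply compresses $z$. By [4], [5], the required number of nats is
$$nR+\sqrt{n/2}\;Q^{-1}(\epsilon)+o(\sqrt n). \tag{2}$$
The dispersion $1/2$ is the variance of $a(z)$. By (1), $a(z)$ converges in law to $A_0+A_1$, where
$$A_0\sim\mathcal N\!\left(0,\tfrac{\sigma^4}{2}\right),\qquad A_1\sim\mathcal N\!\left(0,\tfrac{1-\sigma^4}{2}\right)$$
are independent. The part $A_0$ comes from $\sigma^2a(v)$, which the transmitter can compute even without $v'$.

### B. The optimal second-order rate

Let $G\sim\mathcal N(0,1)$ be independent of $(A_0,A_1)$, and set
$$\gamma=\rho\sqrt{\beta(1-\beta)},\qquad H_1=(1-\beta)A_1+\gamma G,\qquad H_2=\beta A_1-\gamma G,$$
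$$\Psi(\tau)=\max_{\tau_1+\tau_2=\tau}\Pr[H_1\le\tau_1,\ H_2\le\tau_2]. \tag{3}$$
The pair $(H_1,H_2)$ is a nondegenerate Gaussian vector. Hence the maximum is attained, and $\Psi$ is Lipschitz and increases strictly from 0 to 1.

**Theorem 1.** *For every real $L$, the largest success probability of a code with $M=\lceil e^{nR+L\sqrt n}\rceil$ indices converges to $E\,\Psi(L-A_0)$. Consequently, for every $\epsilon\in(0,1)$,*
$$\log M^*(n,\epsilon)=nR+\sqrt n\,L(\epsilon)+o(\sqrt n),$$
*where $L(\epsilon)$ is the unique solution of $E\,\Psi(L-A_0)=1-\epsilon$.*

We note three consequences before giving the proof.

First, $H_1+H_2=A_1$, so $\Psi(\tau)<\Pr[A_1\le\tau]$ for all $\tau$. Therefore
$$L(\epsilon)>Q^{-1}(\epsilon)/\sqrt2 .$$
Thus (2) is never attainable when $v'$ is hidden from the transmitter. This is in contrast with dirty paper coding [6].

Second, let $s_1,s_2$ be the standard deviations of $H_1,H_2$, and let $s=s_1+s_2$. Every split of $\tau$ has $\min_i\tau_i/s_i\le\tau/s$, and the proportional split gives equality. So $Q(\tau/s)\le1-\Psi(\tau)\le2Q(\tau/s)$. Averaging over $A_0$ gives
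$$\sqrt V\,Q^{-1}(\epsilon)\le L(\epsilon)\le\sqrt V\,Q^{-1}(\epsilon/2),\qquad V=\frac{\sigma^4}{2}+(s_1+s_2)^2 .$$
The dispersion, defined as $\lim_{\epsilon\to0}(L(\epsilon)/Q^{-1}(\epsilon))^2$, is therefore $V$. Since $s^2\le s_1^2/(1-\beta)+s_2^2/\beta$, we have
$$\tfrac12<V\le\tfrac12+\rho^2,$$
with equality on the right at $\beta=1/2$.

Third, at $\beta=1/2$, which is half a bit per sample, the event in (3) reads $|\rho G-(\tau_1-\tau_2)|\le\tau-A_1$. The equal split is then best. So $L(\epsilon)$ is the $(1-\epsilon)$-quantile of $G'/\sqrt2+\rho|G|$, where $G'$ is another independent standard Gaussian.

### C. Hybrid digital analog coding

We use the conditional Poisson matching lemma [9] in the following form. Let $\mu$ be a $\sigma$-finite measure on a Polish space. The codebook consists of the points $(u_i,T_i)$ of a Poisson process with intensity $\mu\times{}$Lebesgue measure on $[0,\infty)$.

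The transmitter has a probability density $p_E$ that depends on its observations. It selects the codeword $u$ minimizing $T_i/p_E(u_i)$ and sends a function of $u$ and its observations. The receiver makes the same selection with a density $p_D$ that depends on its own observations. The lemma says that $u$ has conditional density $p_E$. It also says that, given $u$ and all the observations, the receiver selects a different codeword with probability at most $p_E(u)/p_D(u)$.

Fix a step function $\delta:\mathbb R\to\mathbb R$ with finitely many steps. Given $v$, let $\xi$ be a standard Gaussian vector conditioned on
$$n-1\le|\xi|^2\le n,\qquad \left|\frac{\xi\cdot v}{|v|}-\delta\big(\sigma^2a(v)\big)\right|\le n^{-1/2}. \tag{4}$$
This event has probability at least a constant times $1/n$, uniformly in $v$. So the density of $\xi$ is at most $O(n)\,\phi(\xi;0,1)$. Define
$$f_1=\sqrt{1-\beta}\,z+\sqrt\beta\,\xi,\qquad f_2=\sqrt\beta\,z-\sqrt{1-\beta}\,\xi . \tag{5}$$

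1) *Codebook generation:* A codeword is a pair $u=(u_0,y)\in\mathbb R^n\times\{1,\dots,M\}$, and $\mu$ is Lebesgue measure times counting measure. On a noiseless link the label $y$ amounts to a random bin index. We keep the hybrid form because it carries over to Section V.

2) *Encoding:* Let $p_E$ be the law under which $y$ is uniform and, independently,
$$u_0=v+\sigma\sqrt{\beta/(1-\beta)}\;\xi .$$
The transmitter sends $y$.

3) *Decoding:* Let $p_D$ be the density $\phi(u_0;\rho v',\sigma^2/(1-\beta))$ on codewords with the received label. Since $u_0-\rho v'=\sigma f_1/\sqrt{1-\beta}$,
$$\log\frac{p_E(u)}{p_D(u)}\le nR-\log M+\frac{|f_1|^2-|\xi|^2}{2}+O(\log n)\le\sqrt n\,\big(a(f_1)-L\big)+O(\log n).$$
So the probability that $a(f_1)\le L-n^{-1/4}$ and decoding fails tends to zero.

4) *Estimation:* Put $\hat v=\rho v'+(1-\beta)(u_0-\rho v')$. After correct decoding, $v-\hat v=\sqrt D\,f_2$. The receiver then succeeds exactly when $a(f_2)\le0$.

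From (5),
$$a(f_1)=(1-\beta)a(z)+\beta a(\xi)+\sqrt{\beta(1-\beta)}\,\frac{z\cdot\xi}{\sqrt n},$$
$$a(f_2)=\beta a(z)+(1-\beta)a(\xi)-\sqrt{\beta(1-\beta)}\,\frac{z\cdot\xi}{\sqrt n}. \tag{6}$$
By (4), $a(\xi)\to0$ and the angle between $\xi$ and $v$ tends to $\pi/2$. Also, $t$ is independent of $(v,\xi)$. Hence $(a(z),\,z\cdot\xi/\sqrt n)$ converges in law to $(A_0+A_1,\ \sigma\delta(A_0)+\rho G)$.

Writing $\Delta=\sigma\sqrt{\beta(1-\beta)}\,\delta(A_0)$, the limiting success probability is at least
$$\Pr\big[H_1\le L-(1-\beta)A_0-\Delta,\ \ H_2\le\Delta-\beta A_0\big].$$
The two thresholds add up to $L-A_0$, and $\delta$ sets the split freely as a function of $A_0$. The distribution function of $(H_1,H_2)$ is Lipschitz, so step functions bring this probability arbitrarily close to $E\,\Psi(L-A_0)$. Some realization of the codebook does at least as well as the average. This proves the direct part of Theorem 1.

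The loss comes from the term $t\cdot\xi$ inside $z\cdot\xi$. The transmitter cannot see it, and it helps one step exactly as much as it hurts the other. We next show that no code avoids such a term.

## III. Analysis of an arbitrary code under side information mismatch

To cover noisy links as well, we work in a more general setting. The encoder and the link together produce an output $y$ from $v$, and $t$ is independent of $(v,y)$. Given $v$, the output has density $e^{\iota(v,y)}$ with respect to a probability measure $\nu$. We assume that
$$\iota(v,y)=nR+\sqrt n\,B_n,\qquad \sup_nE B_n^2<\infty. \tag{7}$$
For a fixed real $d$, the success event is
$$\mathcal S=\big\{|v-\hat v(y,v')|^2\le nDe^{2d/\sqrt n}\big\}.$$

For the noiseless link we may fix any randomness in the code. We then take $\nu$ uniform, so that $\iota=\log M$ almost surely, $B_n\to L$ and $d=0$.

Let $\tilde E$ denote expectation given $\mathcal S$, and define
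$$\tilde v=\tilde E[v\mid y,v'],\qquad e=(v-\tilde v)/\sigma .$$
Where the conditional probability of $\mathcal S$ given $(y,v')$ is zero, set $\tilde v=\hat v$. In the scheme of Section II-C, the normalized estimation error is $\beta z-\sqrt{\beta(1-\beta)}\,\xi$. The following lemma says that every good code has an error of this form.

**Lemma 1.** *Suppose $\Pr[\mathcal S]\ge p_0>0$ along a sequence of blocklengths. Then there is a unit vector $c=c(v,y)$, orthogonal to $v$, such that, conditionally on $\mathcal S$,*
$$\frac1{\sqrt n}\left|\,e-\beta z+\sqrt{n\beta(1-\beta)}\;c\,\right|\to0\quad\text{in probability.}$$

The idea is to give the receiver a second copy of the side information. The HDA estimator would then improve from $D$ to $D/(1+\eta)$, where $\eta=\beta\rho^2$. At rate $R$, no code that meets distortion $D$ can improve by more; this is the Heegard-Berger bound [20]. If the errors made on the two copies had different offsets, averaging the estimates would violate that bound. We prove what we need directly, by conditioning on success as in [13].

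*Proof.*

**Two copies.** Let $E$ refer to the law under which $t_1,t_2$ are independent copies of $t$, independent of $(v,y)$. Extend $\tilde E$ as follows: draw $(v,y)$ from its law given $\mathcal S$, and then draw $t_1,t_2$ independently from the law of $t$ given $(v,y,\mathcal S)$. A subscript $i$ marks a quantity computed with $t_i$.

The second law has density
$$r=\frac{\mathbf 1_{\mathcal S_1}\mathbf 1_{\mathcal S_2}}{\Pr[\mathcal S]\,\Pr[\mathcal S\mid v,y]}$$
with respect to the first, and $Er^2\le p_0^{-2}$. The Cauchy-Schwarz inequality gives
$$|\tilde EF-EF|\le\sqrt{\operatorname{Var}F}\,/\,p_0 . \tag{8}$$
Jensen's inequality, applied to both terms of $\log(F/r)+\log r$, gives
$$\tilde E\log F\le2\log(1/p_0)\qquad\text{whenever }F\ge0\text{ and }EF\le1. \tag{9}$$

By (7) and (8), $\tilde E\iota=nR+o(n)$ and $\tilde E\,t_1\cdot t_2=o(n)$. Likewise, each of $|t_i|^2$, $|z_i|^2$ and $|v_i'|^2$ has $\tilde E$-mean $n+o(n)$. Since $\tilde v$ is a conditional mean,
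$$m:=\tilde E|e|^2\le\tilde E|v-\hat v|^2/\sigma^2\le\beta n+o(n). \tag{10}$$
Let $\bar t=\tilde E[t\mid v,y]$. Then $\tilde E|\bar t|^2=\tilde E\,t_1\cdot t_2=o(n)$, and so
$$\tilde E\,e_1\cdot t_2=\tilde E\,e_2\cdot t_1=\tilde E\,e\cdot\bar t=o(n). \tag{11}$$

**The mismatched receiver.** Combine the two copies through the estimate
$$v^*=\frac{\tilde v_1+\tilde v_2+\beta\rho\,(v_1'+v_2')}{2(1+\eta)},$$
and put
$$F=e^{-\iota}\;\frac{\phi\big(v_2';\rho\tilde v_1,\sigma^2(1+\eta)\big)\;\phi\big(v;v^*,D/(1+\eta)\big)}{\phi(v;\rho v_1',\sigma^2)\;\phi(v_2';\rho v,\sigma^2)}.$$
The denominator is the density of $(v,v_2')$ given $v_1'$. For each $(y,v_1')$, the numerator is a probability density in $(v,v_2')$. Hence $EF\le1$.

With $k=e_1+e_2+\beta\rho(t_1+t_2)$, we have
$$v_2'-\rho\tilde v_1=\sigma(\rho e_1-t_2),\qquad v-v^*=\frac{\sigma k}{2(1+\eta)}.$$
It follows that
$$2\log F=2(nR-\iota)+|z_1|^2+|t_2|^2-\frac{|\rho e_1-t_2|^2+|k|^2/(4\beta)}{1+\eta}.$$
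Applying (9) and (11), we obtain
$$\rho^2m+n+\frac{\tilde E|k|^2}{4\beta}\ge2(1+\eta)n-o(n). \tag{12}$$

Now let $h=e-\beta z$, so that $h_1-h_2=e_1-e_2-\beta\rho(t_1-t_2)$. Expanding the squares,
$$|k|^2+|h_1-h_2|^2=2|e_1|^2+2|e_2|^2+2\beta\eta\big(|t_1|^2+|t_2|^2\big)+4\beta\rho\,(e_1\cdot t_2+e_2\cdot t_1).$$
The right side has mean $4m+4\beta\eta n+o(n)$. Substituting in (12) gives
$$\tilde E|h_1-h_2|^2\le4(1+\eta)(m-\beta n)+o(n).$$
Let $\bar h=\tilde E[h\mid v,y]$. The left side equals $2\tilde E|h-\bar h|^2$, so (10) yields
$$m=\beta n+o(n),\qquad \tilde E|h-\bar h|^2=o(n). \tag{13}$$

**Length and direction of the offset.** In the rest of the proof, $o_P$ refers to the law given $\mathcal S$. We have
$$\tilde E|v-\hat v|^2=\sigma^2m+\tilde E|\tilde v-\hat v|^2 .$$
So (10) and (13) give $\tilde E|\tilde v-\hat v|^2=o(n)$. On $\mathcal S$, the variable $|v-\hat v|^2$ is at most $nD+o(n)$, while its mean is $nD+o(n)$. Therefore
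$$|e|^2=\beta n+o_P(n). \tag{14}$$

Next fix $\theta>0$ and apply (9) to
$$F=e^{-\iota}\;\frac{\tfrac12\phi(v;\tilde v+\theta\sigma v',D)+\tfrac12\phi(v;\tilde v-\theta\sigma v',D)}{\phi(v;\rho v',\sigma^2)},$$
which again has $EF\le1$. Keeping the larger term of the numerator,
$$2\log F\ge2(nR-\iota)+|z|^2-\frac{|e|^2-2\theta|e\cdot v'|+\theta^2|v'|^2}{\beta}-2\log2 .$$
With (13), this gives $2\theta\,\tilde E|e\cdot v'|\le\theta^2n+o(n)$. Since $\theta$ is arbitrary,
$$e\cdot v'=o_P(n). \tag{15}$$

Under the original law, $t$ is independent of $(v,\bar h)$. So $t\cdot\bar h$ is of order $|\bar h|$, while $z\cdot v'/n\to0$ and $|z|^2/n\to1$ in probability. These facts survive conditioning on $\mathcal S$, because $\Pr[\mathcal S]\ge p_0$. Also $\tilde E|\bar h|^2=O(n)$. By (13), $|e-\beta z-\bar h|=o_P(\sqrt n)$, and hence
$$e\cdot v'=\rho\,\bar h\cdot v+o_P(n),\qquad |e|^2=\beta^2n+2\beta\sigma\,\bar h\cdot v+|\bar h|^2+o_P(n).$$
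Comparing with (14) and (15) gives
$$\bar h\cdot v=o_P(n),\qquad |\bar h|^2=\beta(1-\beta)n+o_P(n).$$
Take $c$ to be the unit vector along the component of $-\bar h$ orthogonal to $v$. Where that component vanishes, take any measurable choice orthogonal to $v$. ∎

## IV. Optimality of the hybrid scheme

**Theorem 2.** *In the setting of Section III, suppose also that $B_n$ is independent of $v$ and converges in law to $B$. Then, with $B$ independent of $A_0$,*
$$\limsup_n\Pr[\mathcal S]\le E\,\Psi(d+B-A_0).$$

Taking $d=0$ and $B=L$ gives the converse part of Theorem 1.

The proof follows the log-likelihood of the link output. Success confines it to a window of width $O(\sqrt n)$. Lemma 1 forces it to vary, on the same scale, in a direction that the transmitter cannot control.

*Proof.* We may pass to a subsequence on which $\Pr[\mathcal S]$ converges to its upper limit. We may also assume that this limit is positive, so that Lemma 1 applies.

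### A. A window for the likelihood

Let $\mathcal B(y,v')$ be the ball of source values for which the receiver succeeds. Define
$$\lambda(y,v')=\int_{\mathbb R^n}\phi(x;\rho v',\sigma^2)\,e^{\iota(x,y)}\,dx,$$
and let $\tilde\lambda(y,v')$ be the same integral over $\mathcal B(y,v')$. Thus $\lambda$ is the density of $y$ given $v'$, and $\tilde v$ is the mean of the normalized integrand of $\tilde\lambda$.

Each of the following events has probability at most $1/n$:

1. $\lambda<1/n$.
2. $\mathcal S$ occurs and $\tilde\lambda<\lambda/n$.
3. $\mathcal S$ occurs and $\phi(v;\rho v',\sigma^2)\,e^{\iota}<\lambda/(n\operatorname{vol}\mathcal B)$.

Indeed, given $v'$, their probabilities are at most $\int n^{-1}d\nu$, $\int(\lambda/n)\,d\nu$ and $\int(\lambda/n)\,d\nu$, respectively. The third event is the usual volume argument [4].

Put $\Lambda=\log\lambda(y,v')$. We have $\operatorname{vol}\mathcal B\le(2\pi eD)^{n/2}e^{d\sqrt n}$, where $e$ in this one formula is the base of the logarithm. So on $\mathcal S$, outside the three events,
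$$-\frac{\log n}{\sqrt n}\le\frac{\Lambda}{\sqrt n}\le d+B_n-a(z)+\frac{\log n}{\sqrt n}. \tag{16}$$

### B. A tangent inequality

Fix $(v,y)$ and two values $t_1,t_2$ of $t$, with $v_i'=\rho v-\sigma t_i$. For every $x\in\mathbb R^n$,
$$\log\frac{\phi(x;\rho v_2',\sigma^2)}{\phi(x;\rho v_1',\sigma^2)}=-\rho\,(t_2-t_1)\cdot\frac{x-\rho v_1'}{\sigma}-\frac{\rho^2}{2}|t_2-t_1|^2 .$$
Restrict the integral defining $\lambda(y,v_2')$ to $\mathcal B(y,v_1')$ and apply Jensen's inequality. Since $(\tilde v_1-\rho v_1')/\sigma=z_1-e_1$, we get
$$\log\lambda(y,v_2')\ge\log\tilde\lambda(y,v_1')-\rho\,(z_1-e_1)\cdot(t_2-t_1)-\tfrac12|t_2-t_1|^2 . \tag{17}$$

### C. Reduction to three dimensions

Given $(v,y)$, decompose
$$t=G_1\frac v{|v|}+G_2\,c+(\sqrt n+G_3)\,\omega,$$
where $\omega$ is a unit vector orthogonal to $v$ and $c$, and $\sqrt n+G_3\ge0$. Under the original law, $(G_1,G_2,G_3)$ is independent of $(v,y,\omega)$. Its coordinates are independent, $G_1$ and $G_2$ are standard Gaussian, and $G_3$ converges in law to $\mathcal N(0,1/2)$. Put
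$$A_{1,n}=\rho\sigma G_1+\rho^2G_3,\qquad H_{1,n}=(1-\beta)A_{1,n}+\gamma G_2,\qquad H_{2,n}=A_{1,n}-H_{1,n}.$$
Then $(H_{1,n},H_{2,n})$ converges in law to $(H_1,H_2)$. The limit has a continuous distribution function, so the distribution functions converge uniformly.

By Lemma 1, we can choose $\epsilon_n\to0$ such that, given $\mathcal S$, the normalized distance in that lemma exceeds $\epsilon_n$ with vanishing probability. Choose $K_n\to\infty$ with $K_n\le\log n$ and $K_n\epsilon_n\to0$. Let $\mathcal G$ be the part of $\mathcal S$ on which:

- none of the three events of Section IV-A occurs;
- the normalized distance in Lemma 1 is at most $\epsilon_n$;
- $|a(v)|$, $|G_1|$, $|G_2|$ and $|G_3|$ are at most $K_n$.

Then $\Pr[\mathcal S\setminus\mathcal G]\to0$. All the $o(1)$ terms below are uniform on $\mathcal G$.

On $\mathcal G$, (1) gives
$$a(z)=\sigma^2a(v)+A_{1,n}+o(1). \tag{18}$$
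In the orthonormal frame $(v/|v|,\,c,\,\omega)$, the vector $z$ has coordinates $\sqrt n\,(\sigma,0,\rho)+O(K_n)$. By the definition of $\mathcal G$, the vector $\rho(z-e)/\sqrt n$ therefore has coordinates
$$\big((1-\beta)\rho\sigma,\ \ \gamma,\ \ (1-\beta)\rho^2\big)+O\big(\epsilon_n+K_n/\sqrt n\big). \tag{19}$$
The main term is the coefficient vector of $H_{1,n}$ as a linear function of $(G_1,G_2,G_3)$.

Now fix $(v,y,\omega)$, and take two values $t_1,t_2$ with this $\omega$ that both lie in $\mathcal G$. Their difference lies in the span of the frame and has length $O(K_n)$. Use (19) and $\tilde\lambda\ge\lambda/n$ in (17). This gives
$$\frac{\Lambda(t_2)}{\sqrt n}+H_{1,n}(t_2)\ \ge\ \frac{\Lambda(t_1)}{\sqrt n}+H_{1,n}(t_1)-o(1).$$
The same holds with $t_1$ and $t_2$ exchanged. So there is a number $\tau_1$, depending only on $(v,y,\omega)$, such that
$$\Lambda/\sqrt n=\tau_1-H_{1,n}+o(1)\quad\text{on }\mathcal G .$$

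Insert this and (18) in the window (16). On $\mathcal G$ we obtain
$$H_{1,n}\le\tau_1+o(1),\qquad H_{2,n}\le d+B_n-\sigma^2a(v)-\tau_1+o(1).$$
Whatever the value of $\tau_1$, the definition (3) now gives
$$\Pr[\mathcal G\mid v,y,\omega]\le\Psi\big(d+B_n-\sigma^2a(v)\big)+o(1).$$
Finally, take expectations. The pair $(\sigma^2a(v),B_n)$ converges in law to the independent pair $(A_0,B)$, and $\Psi$ is bounded and continuous. ∎

This completes the proof of Theorem 1.

## V. Applications to a Gaussian channel with known interference

We now replace the noiseless link by $n$ uses of the channel studied in [1],
$$y=x+s+w,\qquad |x|^2\le nP .$$
The noise $w$ is standard Gaussian and independent of everything else. The interference $s$ is known only to the transmitter. It is independent of $(v,v')$ and may have any distribution.

Set $\beta=1/(1+P)$, so that $D=\beta\sigma^2$ is the optimal first-order distortion. Let $p_n(L)$ be the largest achievable probability that $|v-\hat v|^2\le nDe^{2L/\sqrt n}$. Let $A_c\sim\mathcal N(0,(1-\beta^2)/2)$ be independent of $(A_0,A_1,G)$; its variance is the channel dispersion. Define
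$$\gamma'=\sqrt{\beta(1-\beta)(1-\beta\sigma^2)},$$
$$H_1'=(1-\beta)A_1+\beta A_c+\gamma'G,\qquad H_2'=\beta A_1+(1-\beta)A_c-\gamma'G .$$
Let $\Psi'$ be given by (3) with $(H_1',H_2')$ in place of $(H_1,H_2)$.

**Theorem 3.** *For every real $L$,*
$$E\,\Psi'(L-A_0)\le\liminf_np_n(L)\le\limsup_np_n(L)\le E\,\Psi(L-A_0-A_c).$$

### A. Upper bound

Reveal $s$ to the receiver and fix its value. This leaves a code for the channel without interference. As in [21], append one channel use so that $|x|^2=(n+1)P$ always. With $\nu=\mathcal N(0,(1+P)I_{n+1})$,
$$\iota=(n+1)R+\frac{(n+1)P+2x\cdot w-P|w|^2}{2(1+P)}.$$
The conditional law of $\iota$ given $v$ does not depend on $v$. Moreover, (7) holds and $B_n$ converges in law to $-A_c$. Theorem 2 with $d=L$ gives the bound.

### B. Lower bound

Draw $\xi$ as in (4) and use the auxiliary variable of [1],
$$u=x+\alpha s+\kappa v,\qquad x=\sqrt P\,\xi,\qquad \alpha=1-\beta,\qquad \kappa=\sqrt{P(1-\beta)}/\sigma .$$
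Here $\mu$ is Lebesgue measure and there are no labels or bins. The transmitter selects $u$ and sends $u-\alpha s-\kappa v$. The receiver uses $p_D(u)=\phi(u;\alpha y+\kappa\rho v',P)$.

Put $\xi_c=\sqrt\beta\,\xi-\sqrt{1-\beta}\,w$, and define $f_1,f_2$ by (5) with $\xi_c$ in place of $\xi$. Since $P\beta=1-\beta$,
$$u-\alpha y-\kappa\rho v'=\sqrt P\,f_1,\qquad \log\frac{p_E(u)}{p_D(u)}\le\sqrt n\,a(f_1)+O(\log n).$$
After decoding, the estimate $\hat v=\rho v'+\sigma\sqrt{1-\beta}\,f_1$ has error $\sqrt D\,f_2$. So, apart from an event of vanishing probability, the code succeeds whenever $a(f_1)\le-n^{-1/4}$ and $a(f_2)\le L-n^{-1/4}$.

Given $(v,\xi)$, the inner products of $t$ and $w$ with $v$ and $\xi$ involve only two coordinates in a suitable basis. On the other coordinates, the central limit theorem applies to $|t|^2$, $|w|^2$ and $t\cdot w$. Hence
$$\Big(a(z),\ a(\xi_c),\ \frac{z\cdot\xi_c}{\sqrt n}\Big)\to\Big(A_0+A_1,\ A_c,\ \sigma\sqrt\beta\,\delta(A_0)+\sqrt{1-\beta\sigma^2}\,G\Big)$$
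in law. Using (6) with $\xi_c$ and optimizing $\delta$ as in Section II-C proves the bound. ∎

### C. Discussion

With $v'$ at both terminals and no interference, the limiting success probability is $\Pr[A_0+A_1+A_c\le L]$ [22]. The upper bound in Theorem 3 is strictly smaller. So the first-order absence of loss shown in [1] fails at second order, at every signal-to-noise ratio and for every code.

At $P=1$ the equal split is optimal in both bounds, and both take the form
$$\Pr\big[\sqrt{7/8}\;G'+b\,|G|\le L\big].$$
The upper bound has $b=\rho$, and the HDA code has $b=\sqrt{(1+\rho^2)/2}$. The two bounds meet as $\rho\to1$, so the HDA code is second-order optimal in this limit. For fixed $\rho<1$, we do not claim that either bound in Theorem 3 is tight.

## VI. Conclusion and future work

We found the exact second-order rate of Gaussian Wyner-Ziv coding under an excess distortion criterion. It is always strictly larger than the rate needed when both terminals have the side information. Testing a code with a second copy of the side information shows that its error must have the HDA form. Every good code therefore faces the same two competing events as the HDA scheme, one for decoding and one for estimation.

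Three questions remain open here: the size of the $o(\sqrt n)$ remainder, the gap in Theorem 3, and the corresponding converse for sources on finite alphabets.
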